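\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}

\title{A short proof of Linz's theorem on $L$-systems and the Lov\'asz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Johnson graph $G(n,k,L)$ joins two $k$-subsets of an $n$-set when the size of their intersection lies outside $L$. Linz proved that, for fixed $k$ and $L$, its Lov\'asz number is $\gamma n^{|L|}+O(n^{|L|-1})$ for an explicit constant $\gamma>0$. His proof solves a linear system by asymptotic expansion of a determinant and its minors.

We give a short proof with the same constant and the same error term. No linear system is solved and no determinant appears: we write down a matrix explicitly and find its eigenvalues from the binomial theorem. The only result on association schemes that we use is Delsarte's formula for the eigenvalues of the Johnson scheme.
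\end{abstract}

\section{Introduction}

Write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, which is empty if $a>b$, and write $\binom{[n]}{k}$ for the collection of $k$-subsets of $[n]=[1,n]$. Given $L\subset[0,k-1]$, put $L^C=[0,k-1]\setminus L$. A subfamily of $\binom{[n]}{k}$ is an \emph{$L$-system} if any two of its members meet in a number of points that belongs to $L$. These families are the independent sets of the following graph.

\begin{definition}
For $n>k>0$ and $L\subset[0,k-1]$, the \emph{generalized Johnson graph} $G(n,k,L)$ has vertex set $\binom{[n]}{k}$, and distinct vertices $X,Y$ are adjacent when $|X\cap Y|\in L^C$.
\end{definition}

The complement of $G(n,k,L)$ is thus $G(n,k,L^C)$.

The Lov\'asz number $\vartheta(G)$ bounds from above both the independence number $\alpha(G)$ and the Shannon capacity $c(G)$ \cite{Lov}, so $\vartheta(G(n,k,L))$ bounds the size of every $L$-system. When $L$ is a final segment of $[0,k-1]$, this gives the sharp Erd\H{o}s--Ko--Rado bound, as was shown by Schrijver \cite{Sch81} for large $n$ and by Wilson \cite{Wil} in the best possible range. Linz \cite{Linz} found the asymptotic value of the bound for every $L$. To state his theorem, call a maximal interval of integers contained in a set $S$ a \emph{full run} of $S$, and put $R(S)=m_1!\cdots m_b!$, where $m_1,\dots,m_b$ are the sizes of the full runs of $S$. Empty products equal $1$.

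\begin{theorem}[Linz \cite{Linz}]\label{thm:main}
Let $k>0$ and $L=\{\ell_1<\dots<\ell_s\}\subset[0,k-1]$, and set
\[
\gamma(L)=R(L)\cdot\frac{\binom{k}{k-\ell_1}\binom{k-\ell_1-1}{k-\ell_2}\cdots\binom{k-\ell_{s-1}-1}{k-\ell_s}}{\prod_{i=1}^s(\ell_i+1)(k-\ell_i)}.
\]
There is a constant $C=C(k,L)$ such that, for all $n>k$,
\[
\bigl|\vartheta(G(n,k,L))-\gamma(L)\,n^s\bigr|\le Cn^{s-1}.
\]
In particular, $\vartheta(G(n,k,L))=\Theta(n^{|L|})$.
\end{theorem}

The only earlier proof we know of is the original one. It starts from Schrijver's linear program for $\vartheta$ \cite{Sch79} and defines a feasible point as the solution of an $s\times s$ linear system. Most of the work lies in finding the leading terms of the determinant of this system and of $s$ of its minors, which requires classifying the dominant permutations in each and evaluating a signed sum over them by induction. Related arguments for particular sets $L$ appear in Schrijver \cite{Sch81} and in Bukh and Cox \cite{BC}. More recently, Cherkashin and Prozorov \cite{CP} used determinant estimates for families with even intersections, and obtained an exact bound with an explicit threshold for $n$ in that case.

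In this paper we replace the determinant analysis by a single computation, Lemma~\ref{lem:eig}. We define a matrix $M_t$, depending on a parameter $t\in(0,1]$, whose nonzero entries are explicit products. After rescaling, each of its eigenvalues is a power of $1-t$, up to an error $O(1/n)$. So $M_1$ is almost positive semidefinite, $M_{1/2}$ is positive definite, and a mixture of the two is feasible. The constant $\gamma(L)$ appears as a telescoping product.

Two ingredients are shared with Linz's proof, and both are proved here in a few lines: the leading terms \eqref{eq:lead} of the eigenvalues of the Johnson scheme, and the deduction of the upper bound for $L$ from the lower bound for $L^C$. Our choice of weights was also guided by his observation that the critical eigenspaces are those indexed by $\ell+1$ with $\ell\in L$. Repairing an almost feasible point by mixing it with a strictly feasible one is a standard device in convex optimization.

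Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:gap} we recall how it gives Linz's graphs with a large gap between $\vartheta$ and the Shannon capacity.

\section{The Lov\'asz number of $G(n,k,L)$}\label{sec:main}

Throughout this section $k$ and $L$ are fixed, $s=|L|$, $N=\binom nk$, and $n\to\infty$. Implied constants never depend on $n$.

\subsection{Background on the Johnson scheme}

\begin{definition}[Lov\'asz number]
Call a real symmetric matrix $B$ indexed by the vertices of a graph $G$ \emph{feasible} for $G$ if it is positive semidefinite, has trace $1$, and satisfies $B_{XY}=0$ for every edge $XY$. Then $\vartheta(G)$ is the largest possible sum of the entries of a feasible matrix.
\end{definition}

For $\ell\in[0,k]$, let $A_\ell$ be the matrix indexed by $\binom{[n]}k$ whose $(X,Y)$-entry is $1$ if $|X\cap Y|=\ell$ and $0$ otherwise. In particular, $A_k=I$.

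\begin{theorem}[Delsarte \cite{Del}; see also {\cite[Chapter 6]{GM}}]
For $n\ge2k$ there is an orthogonal decomposition $\mathbb R^N=V_0\oplus\dots\oplus V_k$, with $V_0$ spanned by the all-ones vector, such that $A_\ell$ acts on $V_u$ as the scalar
\[
P_\ell(u)=\sum_{j=0}^{k-\ell}(-1)^j\binom uj\binom{k-u}{k-\ell-j}\binom{n-k-u}{k-\ell-j}.
\]
\end{theorem}

The $j$th summand is either zero or a polynomial in $n$ of degree $k-\ell-j$, and the first nonzero summand has $j=\max(0,u-\ell)$. Hence
\begin{equation}\label{eq:lead}
P_\ell(u)=\bigl(1+O(1/n)\bigr)\cdot
\begin{cases}
\displaystyle\binom{k-u}{k-\ell}\frac{n^{k-\ell}}{(k-\ell)!}, & \ell\ge u,\\[3mm]
\displaystyle(-1)^{u-\ell}\binom u\ell\frac{n^{k-u}}{(k-u)!}, & \ell<u.
\end{cases}
\end{equation}

\subsection{An explicit matrix and its eigenvalues}

For $u\in[0,k]$, put
\[
a(u)=\min\{a\in[0,u]:[a,u-1]\subset L\},\qquad v(u)=\min\{v\in L\cup\{k\}:v\ge u\}.
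\]
If $\ell\in L$, then $a(\ell)$ is the first element of the full run containing $\ell$. If $\ell\in L^C$, then $v(\ell)$ is the next element of $L\cup\{k\}$ after $\ell$.

Fix $t\in(0,1]$. Define positive weights $w_0,\dots,w_k$ by $w_k=1$ and the first rule below. The rescaled weights $h_\ell=w_\ell\,n^{k-\ell}/(k-\ell)!$ then satisfy $h_k=1$ and the second rule.
\begin{equation}\label{eq:ratios}
\frac{w_\ell}{w_{\ell+1}}=
\begin{cases}
\displaystyle t\cdot\frac{\ell+1-a(\ell)}{\ell+1}, & \ell\in L,\\[3mm]
\displaystyle\frac1n\cdot\frac{(k-\ell)^2}{v(\ell)-\ell}, & \ell\in L^C,
\end{cases}
\qquad\quad
\frac{h_\ell}{h_{\ell+1}}=
\begin{cases}
\displaystyle tn\cdot\frac{\ell+1-a(\ell)}{(\ell+1)(k-\ell)}, & \ell\in L,\\[3mm]
\displaystyle\frac{k-\ell}{v(\ell)-\ell}, & \ell\in L^C.
\end{cases}
\end{equation}
The matrix
\[
M_t=\sum_{\ell\in L\cup\{k\}}w_\ell A_\ell
\]
has ones on its diagonal and vanishes on the edges of $G(n,k,L)$.

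\begin{lemma}\label{lem:eig}
With the convention $0^0=1$, the eigenvalue of $M_t$ on $V_u$ is
\[
\lambda_u=h_u\left((1-t)^{u-a(u)}+O(1/n)\right).
\]
\end{lemma}

\begin{proof}
Write $a=a(u)$ and $v=v(u)$. We split the sum $\lambda_u=\sum_{\ell\in L\cup\{k\}}w_\ell P_\ell(u)$ at $u$.

By \eqref{eq:lead}, a term with $\ell\ge u$ equals $\binom{k-u}{k-\ell}h_\ell\,(1+O(1/n))$. The first such term has $\ell=v$. Every $j\in[u,v-1]$ lies in $L^C$ and has $v(j)=v$, so \eqref{eq:ratios} gives
\[
h_u=h_v\prod_{j=u}^{v-1}\frac{k-j}{v-j}=\binom{k-u}{k-v}h_v.
\]
If $\ell>v$, then $[u,\ell-1]$ contains the element $v$ of $L$, so $h_\ell/h_u=O(1/n)$ by \eqref{eq:ratios}. The terms with $\ell\ge u$ therefore add up to $h_u(1+O(1/n))$.

By \eqref{eq:lead}, a term with $\ell<u$ equals $h_u\,(-1)^{u-\ell}\binom u\ell\frac{w_\ell}{w_u}\,(1+O(1/n))$. Every $j\in[a,u-1]$ lies in $L$ and has $a(j)=a$, so for $\ell\in[a,u-1]$ we get from \eqref{eq:ratios} that
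\[
\binom u\ell\frac{w_\ell}{w_u}=\binom u\ell\,t^{u-\ell}\prod_{j=\ell}^{u-1}\frac{j+1-a}{j+1}=\binom{u-a}{u-\ell}t^{u-\ell}.
\]
If $\ell<a$, then $[\ell,u-1]$ contains the element $a-1$ of $L^C$, so $w_\ell/w_u=O(1/n)$ by \eqref{eq:ratios}.

Adding the two parts and applying the binomial theorem,
\[
\frac{\lambda_u}{h_u}=1+\sum_{\ell=a}^{u-1}\binom{u-a}{u-\ell}(-t)^{u-\ell}+O(1/n)=(1-t)^{u-a}+O(1/n).\qedhere
\]
\end{proof}

For example, if $k=3$ and $L=\{0,2\}$, then $M_t=I+\frac t3A_2+\frac{4t^2}{3n}A_0$, with eigenvalues
\[
\lambda_0=\tfrac29t^2n^2+O(n),\quad \lambda_1=\tfrac23t(1-t)n+O(1),\quad \lambda_2=\tfrac13tn+O(1),\quad \lambda_3=1-t-\tfrac{4t^2}{3n}.
\]
Here $\gamma(L)=\frac29$. At $t=1$ the last eigenvalue is slightly negative, which is why we shall add a small multiple of $M_{1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The constant.} Put $\ell_0=-1$ and $\ell_{s+1}=k$. The full runs of $L^C$ are the nonempty intervals among $I_i=[\ell_{i-1}+1,\ell_i-1]$, $1\le i\le s+1$. We have $\binom{k-\ell_{i-1}-1}{k-\ell_i}=\frac1{|I_i|!}\prod_{\ell\in I_i}(k-\ell)$, and this equals $1$ for $i=s+1$. Therefore
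\begin{equation}\label{eq:gamma}
\gamma(L)=\frac{R(L)}{R(L^C)}\cdot\frac{\prod_{\ell\in L^C}(k-\ell)}{\prod_{\ell\in L}(\ell+1)(k-\ell)},
\qquad\text{and hence}\qquad
\gamma(L)\gamma(L^C)=\frac1{k!}.
\end{equation}

\emph{The lower bound.} We now write $h_u(t)$ and $\lambda_u(t)$ to show the dependence on $t$. By \eqref{eq:ratios}, $h_u(\frac12)/h_u(1)$ is a positive constant. So Lemma~\ref{lem:eig} shows that $\lambda_u(1)\ge-O(h_u(1)/n)$, while $\lambda_u(\frac12)$ is positive and of order $h_u(1)$. Thus there is a constant $K>0$ with $n\lambda_u(1)+K\lambda_u(\frac12)\ge0$ for all $u\in[0,k]$ and all large $n$. This says that
\[
M=\frac{nM_1+KM_{1/2}}{n+K}
\]
is positive semidefinite, so $M/N$ is feasible for $G=G(n,k,L)$. Every row of $M$ sums to its eigenvalue $\rho$ on $V_0$, and so $\vartheta(G)\ge\rho$. Since $a(0)=0$, Lemma~\ref{lem:eig} gives $\rho=h_0(1)(1+O(1/n))$.

On a full run of $L$ of size $m$, the numbers $\ell+1-a(\ell)$ are $1,\dots,m$. On a full run of $L^C$ of size $m$, the numbers $v(\ell)-\ell$ are $m,\dots,1$. Multiplying the ratios $h_\ell/h_{\ell+1}$ over $\ell\in[0,k-1]$ and comparing with \eqref{eq:gamma}, we find $h_0(1)=\gamma(L)n^s$. Hence
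\[
\vartheta(G)\ge\rho=\gamma(L)\,n^s\,(1+O(1/n)).
\]

\emph{The upper bound.} We use the classical clique--coclique argument \cite{Del,Lov,Sch79}. Let $M'$ be the matrix constructed in the same way for $L^C$, with row sums $\rho'=\gamma(L^C)n^{k-s}(1+O(1/n))$, and let $J$ be the all-ones matrix. Then $M'-\frac{\rho'}NJ$ is positive semidefinite, since it vanishes on $V_0$ and agrees with $M'$ on $V_0^\perp$. Let $B$ be any feasible matrix for $G$. At each off-diagonal position one of $B$ and $M'$ is zero, and the trace of a product of two positive semidefinite matrices is nonnegative. So
\[
1=\tr B=\tr(BM')\ge\frac{\rho'}N\tr(BJ)=\frac{\rho'}N\sum_{X,Y}B_{XY}.
\]
By \eqref{eq:gamma}, it follows that
\[
\vartheta(G)\le\frac N{\rho'}=\frac{n^s}{k!\,\gamma(L^C)}\,(1+O(1/n))=\gamma(L)\,n^s\,(1+O(1/n)).
\]
This proves the theorem for large $n$, and enlarging $C$ covers the finitely many remaining $n>k$.
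\end{proof}

Schrijver's variant $\sigma(G)$ of the Lov\'asz number is defined by allowing only feasible matrices with nonnegative entries. For $G(n,k,L)$ it coincides with Delsarte's linear programming bound \cite{Sch79}. The entries of $M$ are nonnegative, so $\rho\le\sigma(G)\le\vartheta(G)$, and we also recover the following.

\begin{corollary}[Linz \cite{Linz}]
For fixed $k$ and $L$, we have $\sigma(G(n,k,L))=\gamma(L)n^{|L|}+O(n^{|L|-1})$.
\end{corollary}

\section{Large gaps between the Shannon capacity and the Lov\'asz number}\label{sec:gap}

For completeness we include the application of Theorem~\ref{thm:main} given in \cite{Linz}. The deduction is Linz's and builds on a construction of Frankl and Wilson \cite{FW}; nothing in this section is new.

\begin{theorem}[Haemers \cite{Hae}]\label{thm:haemers}
Let $H$ be a matrix over any field, indexed by the vertices of $G$, whose diagonal entries are nonzero and which has $H_{XY}=0$ for all distinct nonadjacent $X,Y$. Then $c(G)\le\operatorname{rank}H$.
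\end{theorem}

\begin{corollary}[Linz \cite{Linz}]
For every $\epsilon>0$ there are explicit $N$-vertex graphs $G$, for infinitely many $N$, such that each of $\vartheta(G)/\alpha(G)$, $\vartheta(G)/c(G)$ and $\chi(G)/\vartheta(G^c)$ is $\Omega(N^{1-\epsilon})$.
\end{corollary}

\begin{proof}
Fix a power $q$ of a prime $p$ with $2/(q+1)\le\epsilon$. Let $k=q^2-1$, let $L$ consist of all $\ell\in[0,k-1]$ with $\ell\not\equiv-1\pmod q$, and let $G=G(n,k,L)$. Theorem~\ref{thm:main} gives $\vartheta(G)=\Theta(n^{q^2-q})$ and $\vartheta(G^c)=\Theta(n^{q-1})$.

Let $W$ be the inclusion matrix over $\mathbb F_p$ with rows indexed by $\binom{[n]}{q-1}$ and columns by $\binom{[n]}{k}$. The $(X,Y)$-entry of $H=W^{\mathsf T}W$ is $\binom{|X\cap Y|}{q-1}$, which by Lucas's theorem is nonzero exactly when $|X\cap Y|\equiv-1\pmod q$. So $\alpha(G)\le c(G)\le\binom n{q-1}$ by Theorem~\ref{thm:haemers}, and $\chi(G)\ge N/\alpha(G)=\Omega(n^{q^2-q})$. All three ratios are therefore $\Omega(n^{(q-1)^2})=\Omega(N^{1-2/(q+1)})$.
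\end{proof}

\begin{thebibliography}{Hae81}

\bibitem[BC19]{BC}
B.~Bukh and C.~Cox.
\newblock On a fractional version of Haemers' bound.
\newblock {\em IEEE Trans. Inform. Theory}, 65(6):3340--3348, 2019.

\bibitem[CP26]{CP}
D.~Cherkashin and P.~Prozorov.
\newblock On uniform eventowns.
\newblock arXiv:2608.06248, 2026.

\bibitem[Del73]{Del}
P.~Delsarte.
\newblock An algebraic approach to the association schemes of coding theory.
\newblock {\em Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem[FW81]{FW}
P.~Frankl and R.~M. Wilson.
\newblock Intersection theorems with geometric consequences.
\newblock {\em Combinatorica}, 1(4):357--368, 1981.

\bibitem[GM16]{GM}
C.~Godsil and K.~Meagher.
\newblock {\em Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}.
\newblock Cambridge University Press, 2016.

\bibitem[Hae81]{Hae}
W.~Haemers.
\newblock An upper bound for the Shannon capacity of a graph.
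\newblock In {\em Algebraic Methods in Graph Theory (Szeged, 1978)}, Colloq. Math. Soc. J\'anos Bolyai 25, pages 267--272. North-Holland, 1981.

\bibitem[Lin25]{Linz}
W.~Linz.
\newblock $L$-systems and the Lov\'asz number.
\newblock {\em Combinatorica}, 45(2), Paper No.~12, 2025. arXiv:2402.05818.

\bibitem[Lov79]{Lov}
L.~Lov\'asz.
\newblock On the Shannon capacity of a graph.
\newblock {\em IEEE Trans. Inform. Theory}, 25(1):1--7, 1979.

\bibitem[Sch79]{Sch79}
A.~Schrijver.
\newblock A comparison of the Delsarte and Lov\'asz bounds.
\newblock {\em IEEE Trans. Inform. Theory}, 25(4):425--429, 1979.

\bibitem[Sch81]{Sch81}
A.~Schrijver.
\newblock Association schemes and the Shannon capacity: Eberlein polynomials and the Erd\H{o}s--Ko--Rado theorem.
\newblock In {\em Algebraic Methods in Graph Theory (Szeged, 1978)}, Colloq. Math. Soc. J\'anos Bolyai 25, pages 671--688. North-Holland, 1981.

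\bibitem[Wil84]{Wil}
R.~M. Wilson.
\newblock The exact bound in the Erd\H{o}s--Ko--Rado theorem.
\newblock {\em Combinatorica}, 4:247--257, 1984.

\end{thebibliography}
\end{document}
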